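\documentclass[a4paper]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{definition}[lemma]{Definition}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathbb D}}
\newcommand{\de}{\partial}
\newcommand{\bd}{\bar\partial}
\newcommand{\wh}{\widehat}
\newcommand{\one}{\mathbf 1}
\newcommand{\loctitle}[1]{\par\medskip\noindent\textit{#1}\nopagebreak\par\smallskip}

\title[Band-limited forms and the MRMT]{Band-limited Beltrami forms and the measurable Riemann mapping theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
This article gives a short proof of the measurable Riemann mapping theorem on $\C$, including uniqueness and holomorphic dependence on the Beltrami form (Ahlfors--Bers theorem).
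The form is approximated by forms whose Fourier transform has compact support.
For these, a series with geometric decay provides a bounded integrating factor, whose integration gives a diffeomorphism of the plane.
Montel's theorem then allows us to pass to the limit.
The proof uses neither the Calder\'on--Zygmund inequality, nor Sobolev embeddings, nor elliptic regularity theory, nor the uniformization theorem, nor any prior result on quasiconformal maps.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The classical account of the measurable Riemann mapping theorem is Chapter~V of Ahlfors's lectures \cite{Ahl}.
The theorem says that if $\|\mu\|_\infty<1$, then the Beltrami equation $\bd f=\mu\,\de f$ is solved by a homeomorphism of $\C$ with locally square integrable derivatives.
Once normalized, this solution is unique and depends holomorphically on $\mu$ (Section~\ref{sec:statement} has the precise statements).
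Existence was reached in stages, recounted in \cite{Glu} and \cite{CT}:
\begin{itemize}
\item local solutions for real analytic $\mu$ are due to Gauss, and for H\"older $\mu$ to Korn and Lichtenstein;
\item Lavrentiev treated continuous $\mu$ \cite{Lav};
\item Morrey treated measurable $\mu$ \cite{Mor}.
\end{itemize}
Several routes lead to the holomorphic dependence:
\begin{itemize}
\item Ahlfors and Bers \cite{AB} use singular integrals on $L^p$ for $p>2$, after Vekua \cite{Vek} and Bojarski \cite{Boj57}; see \cite{AIM,Boj10} for later simplifications;
\item Douady and Buff \cite{DB} work with the Fourier transform in $L^2$;
\item Glutsyuk \cite{Glu} solves the smooth equation on a torus by Fourier series and lets the periods grow;
\item Ch\'eritat and Tahar \cite{CT} take $\mu$ piecewise constant, uniformize a surface glued from polygons, and study how its Schwarz--Christoffel formula varies.
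\end{itemize}

The proof given here also proceeds by approximation, and it is short for two reasons.
The first is the choice of approximants: they are \emph{band-limited}, meaning that their Fourier transform is bounded with compact support.
For such a form, with supremum $k<1$, the $j$-th term of the usual Neumann series has $L^2$ norm $O(k^j)$ and contains only frequencies of size $O(j)$.
Its contribution to the $C^1$ norm is therefore $O(j^2k^j)$, and no regularity theory is needed.
The second is the order of the steps.
The approximate solutions are visibly holomorphic in the form, and this fact, established first, yields their equicontinuity through Montel's theorem.

Most ingredients are borrowed.
The Neumann series is that of Vekua and Bojarski, and the idea of estimating it in $L^2$ alone is that of \cite{DB,Glu}.
Solving for $\log\de f$ instead of $f$ is a classical device \cite{AB,Ahl}, also used by Prywes \cite{Pry}.
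The equicontinuity argument is the $\lambda$-lemma of Ma\~n\'e, Sad and Sullivan \cite{MSS} and Lyubich \cite{Lyu}.
The passage to the limit is standard (compare \cite[Section~4.6]{Hub} and \cite[Part~2]{CT}), and so is the use of Weyl's lemma for uniqueness.
What appears to be new is the use of band-limited forms, and the resulting arrangement of the proof.\footnote{The article \cite{DB} is described here from the accounts of it in \cite{Glu,CT}, and the claim of novelty is made with this reservation.}
Unlike \cite{CT}, we do use the Ahlfors--Beurling operator, though only as a Fourier multiplier of modulus one.

\loctitle{Structure and content of the article}

Part~\ref{part:band} solves the equation for a band-limited form by an explicit formula, from which holomorphic dependence can be read off.

Part~\ref{part:mrmt} states the theorem, compares the method with the closest earlier ones, and deduces the general case.
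We obtain the existence and holomorphic dependence theorems of \cite[Part~2]{CT} under the same hypotheses, and also the uniqueness theorem, which is only quoted there.
The limit connection studied in \cite[Part~3]{CT} is attached to the polygonal approximation scheme and is not considered here.

Apart from basic real and Fourier analysis, we rely on four classical theorems, due to Hadamard, Montel, Hurwitz and Weyl.
They are stated in Section~\ref{sec:appendix}.

\part{Band-limited Beltrami forms}\label{part:band}

\section{Definitions and basic properties}\label{sec:def}

This section introduces band-limited functions and the operations that we perform on them.

\subsection{Definition}

We write $\de=\frac12(\de_x-i\de_y)$ and $\bd=\frac12(\de_x+i\de_y)$.
Lebesgue measure is $dA$, the norm of $L^p(\C)$ is $\|\cdot\|_p$, and $B_R=\{|z|\le R\}$.
The Fourier transform
\[\wh u(\xi)=\int_\C u(z)\,e^{-2\pi i\Re(z\bar\xi)}\,dA(z)\]
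extends to an isometry of $L^2$.
It turns $\bd$ into multiplication by $\pi i\xi$ and $\de$ into multiplication by $\pi i\bar\xi$.

\begin{definition}
For $R>0$, let $E_R$ be the Banach space of functions
\begin{equation}\label{eq:inv}
u(z)=\int_{B_R}\wh u(\xi)\,e^{2\pi i\Re(z\bar\xi)}\,dA(\xi),\qquad \wh u\in L^\infty(B_R),
\end{equation}
with the norm $\|\wh u\|_\infty$.
A \emph{band-limited form} is a function $\nu$ that belongs to some $E_R$ and satisfies $\|\nu\|_\infty<1$.
\end{definition}

The elements of $E_R$ are smooth, $\de$ is a bounded operator on $E_R$, and the inclusions of $E_R$ in $L^2$ and in $L^\infty$ are bounded.

\subsection{Products}

If $u\in E_R$ and $v\in E_{R'}$, then $\wh{uv}=\wh u*\wh v$ vanishes outside $B_{R+R'}$.
By the Cauchy--Schwarz inequality,
\begin{equation}\label{eq:prod}
uv\in E_{R+R'}\qquad\text{and}\qquad\|\wh{uv}\|_\infty\le\|u\|_2\,\|v\|_2.
\end{equation}

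\subsection{Two multipliers}

For $u\in E_R$, define $Su$ and $Pu$ by multiplying the integrand of \eqref{eq:inv} by $\bar\xi/\xi$ and by $1/(\pi i\xi)$ respectively.
Then $S$ is an isometry of $E_R$, and $\|Su\|_2=\|u\|_2$.
Since $\int_{B_R}dA(\xi)/|\xi|=2\pi R$ is finite, $Pu$ is well defined, and differentiation under the integral sign gives
\[\bd Pu=u,\qquad \de Pu=Su.\]
Put $\|w\|_{C^1}=\|w\|_\infty+\|\de w\|_\infty+\|\bd w\|_\infty$.
Bounding the three integrals by the integrals of the absolute values, we get
\begin{equation}\label{eq:P}
\|Pu\|_{C^1}\le(2R+2\pi R^2)\,\|\wh u\|_\infty.
\end{equation}

\section{An integrating factor}\label{sec:factor}

In this section we solve the Beltrami equation for a band-limited form $\nu\in E_R$, by finding a bounded function $\sigma$ such that $e^\sigma(dz+\nu\,d\bar z)$ is closed.
Let $k=\|\nu\|_\infty<1$ and define
\[h_0=\de\nu,\qquad h_{j+1}=\nu\,Sh_j,\qquad \sigma=\sum_{j\ge0}Ph_j.\]

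\begin{lemma}\label{lem:sigma}
The series converges for the norm $\|\cdot\|_{C^1}$. Its sum $\sigma$ is a bounded $C^1$ function and satisfies $\bd\sigma=\de\nu+\nu\,\de\sigma$.
\end{lemma}

\begin{proof}
By induction, $h_j\in E_{(j+1)R}$ and $\|h_j\|_2\le k^j\|\de\nu\|_2$.
So \eqref{eq:prod} gives $\|\wh h_{j+1}\|_\infty\le k^j\|\nu\|_2\|\de\nu\|_2$, and \eqref{eq:P} gives
\begin{equation}\label{eq:key}
\|Ph_{j+1}\|_{C^1}\le C\,(j+2)^2\,k^j,\qquad C=(2R+2\pi R^2)\,\|\nu\|_2\,\|\de\nu\|_2 .
\end{equation}
These bounds are summable.
Differentiating term by term,
\[\bd\sigma=\sum_{j\ge0}h_j=\de\nu+\nu\sum_{j\ge0}Sh_j=\de\nu+\nu\,\de\sigma.\qedhere\]
\end{proof}

Now set
\begin{equation}\label{eq:F}
F(z)=\int_0^1e^{\sigma(tz)}\big(z+\nu(tz)\,\bar z\big)\,dt,\qquad f^\nu=\frac{F}{F(1)}.
\end{equation}

\begin{proposition}\label{prop:diffeo}
The map $f^\nu$ is a well-defined orientation preserving $C^2$ diffeomorphism of $\C$.
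It fixes $0$ and $1$ and satisfies $\bd f^\nu=\nu\,\de f^\nu$.
For $\nu=0$ it is the identity.
\end{proposition}

\begin{proof}
The form $\omega=e^\sigma(dz+\nu\,d\bar z)$ is $C^1$, and by Lemma~\ref{lem:sigma}
\[d\omega=e^\sigma\big(\de\nu+\nu\,\de\sigma-\bd\sigma\big)\,dz\wedge d\bar z=0.\]
As $F(z)$ is the integral of $\omega$ from $0$ to $z$, the function $F$ is $C^2$ and $dF=\omega$.
Thus $\bd F=\nu\,\de F$, and the Jacobian $|e^\sigma|^2(1-|\nu|^2)$ is positive.
Moreover, for all $z,v\in\C$,
\[|dF_z(v)|=|e^{\sigma(z)}|\,|v+\nu(z)\bar v|\ge e^{-\|\sigma\|_\infty}(1-k)\,|v|.\]
By Hadamard's theorem, $F$ is a diffeomorphism of $\C$ onto $\C$.
In particular $F(1)\ne F(0)=0$.
Finally, if $\nu=0$ then $\sigma=0$ and $F(z)=z$.
\end{proof}

\section{Holomorphic dependence for band-limited forms}\label{sec:holband}

Here we check that each step of the construction preserves holomorphy.
A map from a disk to a Banach space is called holomorphic if it is complex differentiable in norm.
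Convergent power series are holomorphic, and bounded linear or bilinear maps send holomorphic maps to holomorphic maps.

\begin{proposition}\label{prop:hol}
Let $\tau\mapsto\nu_\tau$ be a holomorphic map from a disk to $E_R$, with $\|\nu_\tau\|_\infty<1$ for all $\tau$.
Then $\tau\mapsto f^{\nu_\tau}(z)$ is holomorphic for every $z\in\C$.
\end{proposition}

\begin{proof}
By \eqref{eq:prod} and induction, $h_j$ is a holomorphic function of $\tau$ with values in $E_{(j+1)R}$.
By \eqref{eq:P}, $Ph_j(z)$ is then continuous in $(\tau,z)$ and holomorphic in $\tau$.
The norms of $\nu_\tau$ are continuous in $\tau$, so on a compact set of parameters \eqref{eq:key} holds with a common $C$ and a common $k<1$.
Hence $\sigma(z)$ is also continuous in $(\tau,z)$ and holomorphic in $\tau$, as is $\nu_\tau(z)$.
The integral $F(z)$ in \eqref{eq:F} is therefore holomorphic in $\tau$, and $F(1)$ never vanishes.
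\end{proof}

\part{The measurable Riemann mapping theorem}\label{part:mrmt}

\section{Statement}\label{sec:statement}

This section fixes the notion of solution and states the three results to be proved.
No assumption is made on the support or the regularity of $\mu$.

\begin{definition}
Let $\mu\in L^\infty(\C)$ with $\|\mu\|_\infty<1$.
A \emph{solution} for $\mu$ is a homeomorphism $f$ of $\C$ onto $\C$ whose first distributional derivatives are locally $L^2$ and satisfy $\bd f=\mu\,\de f$ almost everywhere.
It is \emph{normalized} if it fixes $0$ and $1$.
\end{definition}

\begin{theorem}[Existence]\label{thm:exist}
Every $\mu\in L^\infty(\C)$ with $\|\mu\|_\infty<1$ has a normalized solution.
\end{theorem}

\begin{theorem}[Uniqueness]\label{thm:unique}
This normalized solution is unique.
\end{theorem}

\begin{theorem}[Holomorphic dependence]\label{thm:hol}
Let $\tau\mapsto\mu_\tau$ be a holomorphic map from the unit disk $\D$ to $L^\infty(\C)$, with $\|\mu_\tau\|_\infty<1$ for every $\tau$.
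Let $f_\tau$ be the normalized solution for $\mu_\tau$.
Then $\tau\mapsto f_\tau(z)$ is holomorphic on $\D$ for every $z\in\C$.
\end{theorem}

The hypothesis in \cite{CT} is that $\mu_\tau$ is the sum of a power series converging in $L^\infty(\C)$ for $\tau\in\D$; such a family is holomorphic in our sense.

\section{Comparison with earlier approaches}\label{sec:compare}

The closest proofs are those of Ahlfors \cite{Ahl}, Glutsyuk \cite{Glu} and Prywes \cite{Pry}; the last one concerns compactly supported forms, without parameter.
We indicate which of their steps, and of those of \cite{CT}, are no longer needed.
Nothing in this section is used later.

\begin{itemize}
\item \emph{Regularity.}
Ahlfors needs the Calder\'on--Zygmund inequality, with a constant tending to $1$ as $p\to2$.
Glutsyuk bounds the Neumann series in every Sobolev space $H^s$ and applies the embedding theorem.
Prywes proves an elliptic regularity theorem.
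Here the estimate \eqref{eq:key} suffices.
\item \emph{Injectivity.}
Glutsyuk solves for $\de f$ and must exclude zeros, which takes a separate proof of local integrability and a homotopy argument.
Ch\'eritat and Tahar invoke the uniformization theorem.
Here $\de F=e^\sigma$, as for Ahlfors and Prywes, and the global bound on $\sigma$ is part of Lemma~\ref{lem:sigma}.
\item \emph{Compactness.}
Glutsyuk derives it from moduli of annuli and the Gr\"otzsch inequality, while \cite{Pry,CT} quote it from the theory of quasiconformal maps.
Here it follows from Proposition~\ref{prop:hol} (see Lemma~\ref{lem:compact}).
\item \emph{Support and parameter.}
Ahlfors treats compactly supported forms first and needs a further step for the others.
In \cite{CT}, holomorphy of the approximate solutions requires inverting a period map defined on a Teichm\"uller space.
Here a single approximation handles every $\mu$, and holomorphy is visible in \eqref{eq:F}.
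\end{itemize}

\section{The density argument}\label{sec:density}

We prove Theorems~\ref{thm:exist} and~\ref{thm:unique}.
Fix $\mu\in L^\infty(\C)$ and $k\in(0,1)$ with $\|\mu\|_\infty\le k$.

\subsection{Approximation}

The Fej\'er kernel
\[K(x+iy)=\Big(\frac{\sin\pi x}{\pi x}\Big)^2\Big(\frac{\sin\pi y}{\pi y}\Big)^2\]
is non-negative and has integral $1$. Its Fourier transform is
\[\wh K(\xi)=\max(1-|\Re\xi|,0)\,\max(1-|\Im\xi|,0).\]
For $n\ge1$ let
\[\mu_n(z)=\int_\C K(w)\,(\one_{B_n}\mu)(z-w/n)\,dA(w).\]

\begin{lemma}\label{lem:approx}
The map $\mu\mapsto\mu_n$ is a bounded linear map from $L^\infty(\C)$ to $E_{2n}$, and $\|\mu_n\|_\infty\le\|\mu\|_\infty$.
Moreover $\mu_n\to\mu$ in $L^2(B)$ for every disk $B$.
\end{lemma}

\begin{proof}
The function $\wh\mu_n(\xi)=\wh K(\xi/n)\,\wh{\one_{B_n}\mu}(\xi)$ vanishes outside $B_{2n}$ and is bounded by $\pi n^2\|\mu\|_\infty$.
The bound on $\|\mu_n\|_\infty$ holds because $K\,dA$ is a probability measure.
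By Minkowski's inequality,
\[\|\mu_n-\mu\|_{L^2(B)}\le\int_\C K(w)\,\big\|(\one_{B_n}\mu)(\cdot-w/n)-\mu\big\|_{L^2(B)}\,dA(w).\]
The norm under the integral is bounded independently of $n$ and $w$.
It tends to $0$ for each $w$, by continuity of translations in $L^2$.
Dominated convergence concludes.
\end{proof}

\subsection{Compactness}

Let $d$ be the spherical distance on $\wh\C$.
We extend homeomorphisms of $\C$ to $\wh\C$ by fixing $\infty$.

\begin{lemma}\label{lem:compact}
The maps $f^\nu$, where $\nu$ ranges over the band-limited forms with $\|\nu\|_\infty\le k$, are uniformly equicontinuous for $d$.
So are their inverses.
\end{lemma}

\begin{proof}
Suppose that one of the two claims fails.
Then there are such forms $\nu_n$ and points $z_n,w_n\in\C$ for which one of the sequences
\begin{equation}\label{eq:two}
d(z_n,w_n),\qquad d\big(f^{\nu_n}(z_n),f^{\nu_n}(w_n)\big)
\end{equation}
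tends to $0$ while the other stays bounded away from $0$.
On the disk $\Delta=\{|\lambda|<1/k\}$ define
\[Z_n(\lambda)=f^{\lambda\nu_n}(z_n),\qquad W_n(\lambda)=f^{\lambda\nu_n}(w_n).\]
These functions are holomorphic by Proposition~\ref{prop:hol}.
Since $f^{\lambda\nu_n}$ is injective and fixes $0$ and $1$, each of them either omits $0$ and $1$ or is constant.
By Montel's theorem we may assume that $Z_n\to Z$ and $W_n\to W$ locally uniformly for $d$, each limit being a holomorphic function $\Delta\to\C$ or the constant $\infty$.

The set where $Z=W$ is either empty or all of $\Delta$.
This is clear if $Z$ or $W$ is the constant $\infty$.
Otherwise it follows from Hurwitz's theorem, because $Z_n-W_n$ has no zero if $z_n\ne w_n$ and vanishes identically if $z_n=w_n$.
But the sequences \eqref{eq:two} tend to $d(Z(0),W(0))$ and $d(Z(1),W(1))$, and exactly one of these limits is $0$.
This is a contradiction.
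\end{proof}

\subsection{Extraction of a limit}\label{sub:extract}

Let $f_n=f^{\mu_n}$.
By Lemma~\ref{lem:compact} and the Arzel\`a--Ascoli theorem, every subsequence of $(f_n)$ has a further subsequence along which both $f_n$ and $f_n^{-1}$ converge uniformly on $\wh\C$.
Fix one, and take all limits along it until the end of the proof of Theorem~\ref{thm:unique}.
The two limits are continuous, inverse to each other, and fix $0$, $1$ and $\infty$.
So there is a homeomorphism $f$ of $\C$, fixing $0$ and $1$, such that $f_n\to f$ and $f_n^{-1}\to f^{-1}$ uniformly on compact subsets of $\C$.

\subsection{The limit is a solution}

\begin{proof}[Proof of Theorem~\ref{thm:exist}]
Let $B$ be an open disk.
The diffeomorphism $f_n$ has Jacobian $(1-|\mu_n|^2)|\de f_n|^2$, so
\begin{equation}\label{eq:area}
(1-k^2)\int_B|\de f_n|^2\,dA\le\operatorname{area}f_n(B).
\end{equation}
The right-hand side is bounded, since $f_n$ converges uniformly on $B$.
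Thus $\de f_n$ and $\bd f_n=\mu_n\de f_n$ are bounded in $L^2(B)$.
They converge to $\de f$ and $\bd f$ as distributions, so these limits lie in $L^2(B)$ and the convergence is weak in $L^2(B)$.
For $\phi\in C^\infty_c(B)$ we have
\[\int\phi\,\bd f_n\,dA=\int(\phi\mu_n)\,\de f_n\,dA,\]
and $\phi\mu_n\to\phi\mu$ in the norm of $L^2(B)$ by Lemma~\ref{lem:approx}.
In the limit, $\int\phi\,\bd f\,dA=\int\phi\,\mu\,\de f\,dA$.
Hence $\bd f=\mu\,\de f$ almost everywhere.
\end{proof}

\subsection{Uniqueness and convergence}\label{sub:unique}

\begin{proof}[Proof of Theorem~\ref{thm:unique}]
Let $g$ be any normalized solution for $\mu$, and let $\phi\in C^\infty_c(\C)$.
The form $\alpha_n=(\phi\circ f_n)\,df_n$ is $C^1$, and its support lies in a disk $B$ independent of $n$.
By the definition of distributional derivatives, $\int g\,d\alpha_n=-\int dg\wedge\alpha_n$.
Now $d\alpha_n$ is the pull-back of $\bd\phi\;d\bar z\wedge dz$ by $f_n$, and
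\[dg\wedge df_n=(\mu_n-\mu)\,\de g\,\de f_n\;dz\wedge d\bar z.\]
After the $C^2$ change of variable $f_n$ in the first integral, the identity reads
\[\int_\C(g\circ f_n^{-1})\,\bd\phi\,dA=\int_B(\phi\circ f_n)\,(\mu_n-\mu)\,\de g\,\de f_n\,dA.\]
The modulus of the right-hand side is at most
\[\|\phi\|_\infty\,\|(\mu_n-\mu)\,\de g\|_{L^2(B)}\,\|\de f_n\|_{L^2(B)}.\]
The last factor is bounded by \eqref{eq:area}.
The middle one tends to $0$ by dominated convergence, since $\mu_n-\mu$ is bounded and tends to $0$ in measure on $B$.
Therefore $\int(g\circ f^{-1})\,\bd\phi\,dA=0$ for every $\phi$.
By Weyl's lemma $g\circ f^{-1}$ is entire.
Being injective it is affine, and it fixes $0$ and $1$, so $g=f$.
\end{proof}

All the limits extracted in Section~\ref{sub:extract} are normalized solutions, so they coincide.
Consequently \emph{the whole sequence $f^{\mu_n}$ converges to the normalized solution for $\mu$}, uniformly on compact subsets of $\C$.

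\section{Holomorphic dependence}\label{sec:hol}

It remains to let the parameter vary in the convergence just obtained.

\begin{proof}[Proof of Theorem~\ref{thm:hol}]
We may assume $z\ne0,1$.
By Lemma~\ref{lem:approx}, $\tau\mapsto(\mu_\tau)_n$ is a holomorphic map from $\D$ to $E_{2n}$, and $\|(\mu_\tau)_n\|_\infty<1$.
So by Proposition~\ref{prop:hol} the functions
\[\tau\mapsto f^{(\mu_\tau)_n}(z)\]
are holomorphic on $\D$.
They omit $0$ and $1$, and by Section~\ref{sub:unique} they converge at each $\tau$ to the finite value $f_\tau(z)$.
By Montel's theorem, a subsequence converges locally uniformly and $\tau\mapsto f_\tau(z)$ is holomorphic.
\end{proof}

\section{Appendix}\label{sec:appendix}

These are the four classical results quoted above, in the form in which they were used.

\loctitle{Hadamard's theorem \cite{Had}}
Let $F:\mathbb R^2\to\mathbb R^2$ be $C^1$. If there is $c>0$ such that $|dF_z(v)|\ge c|v|$ for all $z$ and $v$, then $F$ is a diffeomorphism onto $\mathbb R^2$.\footnote{The reason is that a lift of a segment of length $\ell$ has length at most $\ell/c$ and cannot escape to infinity. So $F$ is a covering of the plane, which is simply connected.}

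\loctitle{Montel's theorem \cite[Chapter~XII, \S4]{Con}}
Every sequence of holomorphic functions from a disk to $\C\setminus\{0,1\}$ has a subsequence that converges locally uniformly for the spherical distance, either to a holomorphic function with values in $\C$ or to the constant $\infty$.\footnote{The proof in \cite{Con} goes through the theorems of Bloch and Schottky and uses no uniformization.}

\loctitle{Hurwitz's theorem \cite[Chapter~VII, \S2]{Con}}
A locally uniform limit of holomorphic functions without zeros on a disk either has no zero or vanishes identically.

\loctitle{Weyl's lemma}
A continuous function $u$ on $\C$ with $\bd u=0$ in the sense of distributions is holomorphic.
Indeed, its mollifications are holomorphic and converge to it locally uniformly.

\end{document}
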